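\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ba}{\mathbf{A}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\bd}{\mathbf{D}}
\newcommand{\bg}{\mathbf{G}}
\newcommand{\bh}{\mathbf{H}}
\newcommand{\bi}{\mathbf{I}}
\newcommand{\bj}{\mathbf{J}}
\newcommand{\bl}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\bq}{\mathbf{Q}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\bu}{\mathbf{U}}
\newcommand{\bv}{\mathbf{V}}
\newcommand{\by}{\mathbf{Y}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\bdelta}{\mathbf{\Delta}}
\newcommand{\bSigma}{\mathbf{\Sigma}}
\newcommand{\bOmega}{\mathbf{\Omega}}
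\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\calt}{\mathcal{T}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{trace}}
\newcommand{\lmax}{L_{\max}}
\newcommand{\pc}{p_{\mathrm{c}}}

\begin{document}

\title{\bf Matrix Completion under Staggered Adoption:\\
A Counterexample and a Short Proof\\ of a Corrected Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we revisit the main theorem of Athey, Bayati, Doudchenko, Imbens and Khosravi, an error bound for nuclear norm matrix completion in panels with staggered adoption. The theorem cannot be proved at full strength, because it is false: its hypotheses admit rank one matrices that no method estimates consistently. We add one hypothesis, that the share of the time factors falling after the first possible adoption date is below the probability of never adopting. For bounded rank we then obtain the claimed inequality, and in fact a sharper one. The proof is short and needs no restricted strong convexity, symmetrization or peeling. Two examples show that the threshold in the new hypothesis is exact, and that the original dependence on the rank is wrong even when the hypothesis holds.
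\end{abstract}

\section{Introduction}

In this paper we look for a simple proof of the error bound that \citet{athey} give, as their Theorem 2, for the matrix completion estimator with nuclear norm minimization (MC-NNM).\footnote{Statements and numbering refer to the current version of arXiv:1710.10251.} The bound says that a bounded low-rank matrix of control outcomes is estimated consistently whenever adoption dates are independent and every unit has a fair chance of never being treated. \emph{We do not prove this statement as it stands, since it is false.} We disprove it, and then give a short proof of a corrected statement.

Two literatures bear on the question. The first treats entries sampled independently, and proceeds through restricted strong convexity, which says that the observed entries carry a fixed fraction of the error \citep{negahban,klopp}. \citet{athey} follow this route. The second treats fixed patterns of missing data. There it is known that low rank alone does not determine a large missing block \citep{chatterjee}. Accordingly, the guarantees for panels in \citet{bai}, \citet{choi} and \citet{yan} restrict the factors on the observed blocks. The work closest to ours is that of \citet{capponi23,capponi24}, who find the exact condition for nuclear norm minimization to recover a fixed missing block from noiseless data. We know of no earlier refutation or repair of the theorem of \citet{athey}.

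We make three contributions. First, we show that random adoption dates do not remove the identification problem, and we locate the faulty step in the original proof. Second, we prove a corrected bound for the same estimator under one additional assumption. As in the original, no incoherence condition and no lower bound on singular values is imposed. Third, we show that the two respects in which our statement is weaker, the extra assumption and a constant that grows with the rank, are both forced.

\section{Set Up}\label{sec:setup}

There are $N$ units and $T$ periods, and $[n]$ denotes $\{1,\ldots,n\}$. The matrix of control outcomes is $\by=\bl^*+\beps$. Here $\bl^*$ is deterministic, has rank $R\ge1$, and satisfies $\|\bl^*\|_{\max}\equiv\max_{i,t}|L^*_{it}|\le\lmax$. Unit $i$ is observed up to a random date $t_i\in[T]$, so the observed set is $\calo=\{(i,t):t\le t_i\}$. We call unit $i$ a control if $t_i=T$ and treated otherwise, and put
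\[
\pi_i\equiv\prob(t_i=T),\qquad \pc\equiv\min_{i\in[N]}\pi_i>0,\qquad \ell\equiv\log(N+T).
\]
The following two assumptions are those of \citet{athey}.

\begin{assumption}\label{a1}
The entries of $\beps$ are independent, and for some $\sigma>0$ they satisfy $\E\exp(x\varepsilon_{it})\le\exp(\sigma^2x^2/2)$ for all real $x$.
\end{assumption}

\begin{assumption}\label{a2}
The variables $t_1,\ldots,t_N$ and the matrix $\beps$ are mutually independent.
\end{assumption}

We write $\|\cdot\|_F$, $\|\cdot\|_*$ and $\|\cdot\|_\op$ for the Frobenius, nuclear and operator norms, and $\langle\ba,\bb\rangle=\tr(\ba^\top\bb)$. The map $\bp_\calo$ sets the entries outside $\calo$ to zero, and $\bp_\calo^\perp(\bM)=\bM-\bp_\calo(\bM)$.

\paragraph{The estimator:} Given a penalty parameter $\lambda$, let $\nu\equiv\lambda|\calo|/2$. The MC-NNM estimator $\hat\bl$ is any minimizer of
\[
F(\bl)\equiv\frac12\|\bp_\calo(\by-\bl)\|_F^2+\nu\|\bl\|_*
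\qquad\text{subject to}\qquad\|\bl\|_{\max}\le\lmax.
\]
This is the objective (6.1) of \citet{athey} multiplied by $|\calo|/2$.

\section{Theoretical Bounds for the Estimation Error}

\subsection{The Original Claim and a Counterexample}

Suppose Assumptions \ref{a1} and \ref{a2} hold, $T\ge C_0\ell$, and
\begin{equation}\label{eq:lambda}
\lambda=C_\lambda\,\sigma\left[\sqrt{N\ell}\vee\sqrt{T\ell^3}\right]\big/\,|\calo|,
\end{equation}
where $C_0$ and $C_\lambda$ are constants and $\vee$ denotes the maximum. Theorem 2 of \citet{athey} asserts that, for a constant $C$ and with probability greater than $1-2(N+T)^{-2}$,
\begin{equation}\label{eq:claim}
\frac{\|\hat\bl-\bl^*\|_F}{\sqrt{NT}}\le
C\sqrt{\frac{\lmax^2\ell}{N\pc}\vee\left[\left(\frac{\sigma^2R\ell}{T\pc^2}\vee\frac{\sigma^2R\ell^3}{N\pc^2}\right)+\frac{\lmax^2}{\sqrt N\pc}\right]}\,.
\end{equation}
Nothing in these hypotheses excludes a factor that becomes active only after adoption. The loadings of treated units on such a factor leave no trace in the data. This gives the following result, proved in \S\ref{pf:false}.

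\begin{theorem}\label{thm:false}
Let $T$ be even. Let the $t_i$ be uniform on $\{T/2,T\}$ and the $\varepsilon_{it}$ standard normal, all independent. For every estimator $\tilde\bl$ based on $(\calo,\bp_\calo(\by))$ there is a $\xi\in\{-1,1\}^N$ such that, for $L^*_{it}=\xi_i\ind_{\{t>T/2\}}$,
\[
\prob\left\{\frac{\|\tilde\bl-\bl^*\|_F}{\sqrt{NT}}\ge\frac12\right\}\ge\frac14\,.
\]
\end{theorem}

In this example $R=\sigma=\lmax=1$ and $\pc=1/2$. As $N=T\to\infty$, all hypotheses of the claim hold and the right side of \eqref{eq:claim} is $O(N^{-1/4})$. So the claim fails for every choice of the constants, even if they may depend on $R$, $\sigma$, $\lmax$ and $\pc$.

\begin{remark}\label{rem:error}
The error is in the proof of Lemma 5 of \citet{athey}, which supports their restricted strong convexity result, Lemma 3. With independent random signs $\zeta_i$, that proof uses
\[
\E\sup_{\bM}\Big|\sum_{i}\zeta_i\sum_{t\le t_i}M_{it}^2\Big|\le T\,\E\Big|\sum_i\zeta_i\Big|\le T\sqrt N,
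\]
where $\bM$ ranges over the matrices with $\|\bM\|_{\max}\le1$ and $\rho\le\E\|\bp_\calo(\bM)\|_F^2\le2\rho$. But the maximizing $\bM$ may depend on the signs. Take the design of Theorem \ref{thm:false} and $\rho=NT/4$. The matrix $M_{it}=\ind_{\{\zeta_i=1\}}$ is then admissible with probability tending to one, so the left side has order $NT$. Restricting $\bM$ to low rank would not help: the indicator of the missing block has rank one and vanishes on $\calo$.
\end{remark}

\subsection{Additional Notation}

Let $\bl^*=\bu\bSigma\bv^\top$ be the singular value decomposition, where $\bu$ is $N\times R$ and $\bv$ is $T\times R$. Let $T_0\in[T]$ be a fixed date such that all $t_i\ge T_0$ almost surely. Write $\bv=\bv_-+\bv_+$, where $\bv_-$ keeps the rows $t\le T_0$ and $\bv_+$ keeps the rows $t>T_0$, the other rows being zero. Define
\[
\mu\equiv\|\bv_+\|_\op^2 .
\]
Thus $\mu$ is the largest share of its sum of squares that a combination of the time factors places after $T_0$. It is about $1-T_0/T$ for factors spread evenly over time, and it equals one in Theorem \ref{thm:false}.

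\begin{assumption}\label{a3}
For some $\gamma\in(0,1)$ we have $\mu\le(1-\gamma)\pc$.
\end{assumption}

After $T_0$ the adoption dates may be staggered in any way, with distributions that differ across units and depend on $\bl^*$.

\subsection{Main Result}

The corrected bound is as follows. Its proof is in \S\ref{pf:main}.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{a1}--\ref{a3} hold and $\nu\ge48\sigma\sqrt{N+T}/\gamma$. Then, with probability greater than $1-2(N+T)^{-2}$,
\begin{equation}\label{eq:main}
\frac{\|\hat\bl-\bl^*\|_F}{\sqrt{NT}}\le
\frac{180\,R}{\gamma^{5/2}\sqrt{\pc}}\left(\frac{\nu}{\sqrt{NT}}+\lmax\sqrt{\frac{\ell}{N}}\right).
\end{equation}
\end{theorem}

The penalty \eqref{eq:lambda} has $\nu\ge C_\lambda\sigma\sqrt{N+T}/5$, because $\ell\ge\log2$. Substituting it in \eqref{eq:main} gives the original inequality, with a constant that depends on the rank.

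\begin{corollary}\label{cor}
Under Assumptions \ref{a1}--\ref{a3}, with the penalty \eqref{eq:lambda} and $C_\lambda\ge240/\gamma$, inequality \eqref{eq:claim} holds with probability greater than $1-2(N+T)^{-2}$ for
\[
C=180\,\gamma^{-5/2}\left(R+C_\lambda\sqrt{R\pc}/2\right).
\]
\end{corollary}

\paragraph{Interpretation of Theorem \ref{thm:main}:} Fix $R$, $\gamma$, $\sigma$ and $\lmax$, and take the smallest permitted $\nu$. The mean squared error is then $O(\ell/(N\pc)+1/(T\pc))$. Relative to \eqref{eq:claim}, the noise terms have $\pc$ in place of $\pc^2$ and no logarithms. The term in $1/(\sqrt N\pc)$ and the condition $T\ge C_0\ell$ are gone.

\paragraph{Comparison with existing theory:} The proof has two probabilistic steps, a union bound over nets and one use of the matrix Chernoff inequality. The rest is linear algebra. The cone condition, noise truncation, symmetrization, Massart inequality and peeling of \citet{athey} are not needed. In their place we use a dual certificate, in the manner of \citet{candesrecht} and \citet{candesplan}.

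Several ingredients are borrowed. Our certificate is a reweighted form of the one that \citet{capponi23,capponi24} use for a fixed block, and Assumption \ref{a3} is a population version, with a margin, of their sufficient condition. The splitting of the noise by a projection follows the analysis of the Lasso in \citet{dalalyan}. Handling rows of high leverage separately is standard in row sampling; see \citet{cohen}. Differencing with both unit and time weights is the idea behind the estimator of \citet{sdid}. Our part is to combine these so as to cover noise, random staggered dates and coherent loadings.

\section{Two Illustrations}

Two examples show that neither change to the original statement can be undone. The proofs are in \S\ref{pf:threshold} and \S\ref{pf:rank}, and are not used for Theorem \ref{thm:main}.

\subsection{The Threshold $\mu=\pc$}

Once $\mu$ exceeds $\pc$, the estimator of \S\ref{sec:setup} fails even for a constant matrix, where identification is not an issue. This is a noisy counterpart of the necessary condition in \citet{capponi24}.

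\begin{prop}\label{prop:threshold}
Let $\bl^*=\id_N\id_T^\top$ and $\lmax\ge1$, and let Assumptions \ref{a1} and \ref{a2} hold. Let $t_i=T$ with probability $\pc$ and $t_i=T_0$ otherwise. Suppose $\pc$ and $\mu=1-T_0/T$ are fixed, $\mu>\pc$, and $\nu\ge6\sigma\sqrt{N+T}$. Then, with probability tending to one as $N\to\infty$,
\[
\frac{\|\hat\bl-\bl^*\|_F}{\sqrt{NT}}\ge\frac13\left(1-\sqrt{\pc\mu}-\sqrt{(1-\pc)(1-\mu)}\right)>0 .
\]
\end{prop}

\subsection{The Dependence on the Rank}

In \eqref{eq:main} the penalty level is multiplied by $R$, whereas in \eqref{eq:claim} it is multiplied by $\sqrt R$. For this estimator, with its constraint on $\|\bl\|_{\max}$, the right order is $R$.

\begin{prop}\label{prop:rank}
For every $R\ge1500$ there is a sequence of rank $R$ problems with $N=T\to\infty$, fixed $\lmax$, $\pc=3/5$, $\mu=2/5$, $\beps=\mathbf 0$ and $\nu=3N/R$, in which $\|\hat\bl-\bl^*\|_F\ge R\nu/1000$ with probability tending to one.
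\end{prop}

Here Assumption \ref{a3} holds with $\gamma=1/3$. Zero noise satisfies Assumption \ref{a1} for every $\sigma$, so for each $N$ we may choose $\sigma$ to make \eqref{eq:lambda} hold. The left side of \eqref{eq:claim} is then at least $0.003$, while the right side tends to $10C/(C_\lambda\sqrt R)$. Hence no constant $C$ works for all ranks, even under Assumption \ref{a3}.

\section{Conclusions}

Low rank and a positive probability of never adopting do not suffice for consistent imputation. MC-NNM attains the rate claimed by \citet{athey} when the rank is bounded and $\mu/\pc$ is bounded away from one from below, and it can be inconsistent when $\mu>\pc$. Assumption \ref{a3} is sharp as a condition on the pair $(\mu,\pc)$. We do not claim that it is necessary in every design, and we leave the case $\mu=\pc$ open. The representation theorem and the simulations of \citet{athey} do not rely on the bound refuted here.

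\appendix

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:false}}\label{pf:false}

With probability at least $1/2$, at least $N/2$ units are treated. Fix such dates, and fix the noise. Pair each $\xi$ with the vector obtained by reversing the signs of all treated units. The two members of a pair produce the same data. Their matrices $\bl^*$ differ by $\pm2$ in at least $NT/4$ entries, so they are at Frobenius distance at least $\sqrt{NT}$. Hence $\tilde\bl$ is at distance at least $\sqrt{NT}/2$ from one of them. The probability in the theorem, averaged over all $\xi$, is therefore at least $1/4$, and so it is at least $1/4$ for some $\xi$. \qed

\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

For an $N\times T$ matrix $\bM$ let $\bM^\perp\equiv(\bi-\bu\bu^\top)\bM(\bi-\bv\bv^\top)$. We measure errors by the two quantities
\[
d(\bM)\equiv\|\bp_\calo(\bM)\|_F,\qquad n(\bM)\equiv\|\bM^\perp\|_* .
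\]
If $\bM^\perp=\bu'\bSigma'\bv'^\top$ is a compact singular value decomposition, then $\bu\bv^\top+\bu'\bv'^\top$ has operator norm one. Its inner product with $\bl^*+\bM$ gives the familiar inequality
\begin{equation}\label{eq:subgrad}
\|\bl^*+\bM\|_*\ge\|\bl^*\|_*+\langle\bu\bv^\top,\bM\rangle+n(\bM).
\end{equation}
We use three abbreviations:
\[
s\equiv6\sigma\sqrt{N+T},\qquad q\equiv(1-\gamma/2)\pc,\qquad
\eta\equiv\frac{20\lmax}{\gamma}\sqrt{\frac{RT\ell}{\pc}}\,.
\]
The argument has three steps. The lemmas are proved in \S\S\ref{pf:noise}--\ref{pf:algebra}.

\paragraph{Step 1:} We bound the effect of the noise in terms of $d$ and $n$.

\begin{lemma}\label{lem:noise}
Under Assumptions \ref{a1} and \ref{a2}, with probability greater than $1-(N+T)^{-2}$, every $\bM$ satisfies $\langle\beps,\bp_\calo(\bM)\rangle\le s\sqrt R\,d(\bM)+s\,n(\bM)$.
\end{lemma}

\paragraph{Step 2:} We find unit weights that reproduce the loadings and barely touch the missing entries.

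\begin{lemma}\label{lem:weights}
Under Assumption \ref{a2}, with probability greater than $1-(N+T)^{-2}$, there is an $N\times R$ matrix $\ba$ such that $\bu^\top\ba=\bi$, $\|\ba\|_\op^2\le1/q$, and $\|\ba^\top\bp_\calo^\perp(\bM)\|_F\le\eta$ whenever $\|\bM\|_{\max}\le2\lmax$.
\end{lemma}

\paragraph{Step 3:} We show that $d$ and $n$ control both the linear term in \eqref{eq:subgrad} and the full error. This step is deterministic.

\begin{lemma}\label{lem:algebra}
If such an $\ba$ exists, Assumption \ref{a3} holds and $\|\bM\|_{\max}\le2\lmax$, then
\begin{align}
|\langle\bu\bv^\top,\bM\rangle|&\le2\sqrt R\,d(\bM)+(1-\gamma/4)\,n(\bM)+\sqrt{Rq}\,\eta,\label{eq:linear}\\
\|\bM\|_F&\le\frac{2d(\bM)+n(\bM)}{\sqrt{\gamma q}}+\eta.\label{eq:full}
\end{align}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Work on the events of Lemmas \ref{lem:noise} and \ref{lem:weights}. Put $\bdelta=\hat\bl-\bl^*$, $d=d(\bdelta)$ and $n=n(\bdelta)$, and note that $\|\bdelta\|_{\max}\le2\lmax$. Expanding the square in $F$ and applying \eqref{eq:subgrad} and Lemma \ref{lem:noise},
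\begin{equation}\label{eq:basic}
F(\hat\bl)-F(\bl^*)\ge\tfrac12d^2-s\sqrt R\,d+(\nu-s)n+\nu\langle\bu\bv^\top,\bdelta\rangle .
\end{equation}
The left side is at most zero, and $s\le\gamma\nu/8$ by hypothesis. So \eqref{eq:linear} yields
\[
\tfrac12d^2+\tfrac{\gamma}{8}\nu n\le3\nu\sqrt R\,d+\nu\sqrt{Rq}\,\eta .
\]
Insert $\frac12d^2\ge4\nu\sqrt R\,d-8\nu^2R$ and divide by $\nu$ to get
\[
\tfrac{\gamma}{8}(2d+n)\le\sqrt R\,d+\tfrac{\gamma}{8}n\le8\nu R+\sqrt{Rq}\,\eta .
\]
Now \eqref{eq:full} gives $\|\bdelta\|_F\le\gamma^{-3/2}\big(64\nu R/\sqrt q+9\sqrt R\,\eta\big)$. As $q\ge\pc/2$, this implies \eqref{eq:main}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:noise}}\label{pf:noise}

Condition on $\calo$. The space $\calt=\{\bM:\bM^\perp=\mathbf 0\}$ has dimension at most $R(N+T)$. Let $\Pi$ be the orthogonal projection onto $\bp_\calo(\calt)$. Then $\Pi'=\bp_\calo-\Pi$ is an orthogonal projection that vanishes on $\calt$. Since $\bM-\bM^\perp\in\calt$,
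\[
\langle\beps,\bp_\calo(\bM)\rangle=\langle\Pi\beps,\bp_\calo(\bM)\rangle+\langle\Pi'\beps,\bM^\perp\rangle
\le\|\Pi\beps\|_F\,d(\bM)+\|\Pi'\beps\|_\op\,n(\bM).
\]
We bound both norms by the usual net argument \citep[\S4.2 and \S4.4]{vershynin}. The first is at most $2\max\langle\beps,\bd\rangle$, with $\bd$ in a $1/2$-net of the unit sphere of $\bp_\calo(\calt)$ of size at most $5^{R(N+T)}$. The second is at most $2\max\langle\beps,\Pi'(xy^\top)\rangle$, with $x$ and $y$ in $1/4$-nets of the unit spheres of $\mathbb R^N$ and $\mathbb R^T$ of sizes at most $9^N$ and $9^T$. For any fixed $\bd$ with $\|\bd\|_F\le1$ and any $z>0$, we have $\prob\{\langle\beps,\bd\rangle>z\}\le e^{-z^2/(2\sigma^2)}$. Hence the probability that $\|\Pi\beps\|_F>s\sqrt R$ or $\|\Pi'\beps\|_\op>s$ is at most
\[
(5e^{-9/2})^{R(N+T)}+(9e^{-9/2})^{N+T}\le2\cdot10^{-(N+T)},
\]
which is less than $(N+T)^{-2}$. \qed

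\subsection{Proof of Lemma \ref{lem:weights}}

We use the following case of Theorem 1.1 in \citet{tropp}.

\begin{prop}[Matrix Chernoff Inequality]\label{prop:chernoff}
Let $\bg$ be a finite sum of independent positive semidefinite $R\times R$ matrices, each of operator norm at most $b$, with $\E\bg=\bi$. Then $\prob\{\lambda_{\min}(\bg)\le1-\delta\}\le Re^{-\delta^2/(2b)}$ for $\delta\in(0,1)$.
\end{prop}

Let $u_i^\top$ be row $i$ of $\bu$, and let $b=\gamma^2/(24\ell)$. Call unit $i$ \emph{heavy} if $\|u_i\|^2>b\pc$. Since $\sum_i\|u_i\|^2=R$, at most $R/(b\pc)$ units are heavy. Set $\omega_i=1$ for heavy units, and give the others the inverse probability weight $\omega_i=\ind_{\{t_i=T\}}/\pi_i$. Let $\bOmega=\mathrm{diag}(\omega_i)$ and
\[
\bg=\bu^\top\bOmega\bu=\sum_i\omega_iu_iu_i^\top .
\]
Then $\E\bg=\bi$. The terms of the heavy units are deterministic, so we may cut them into equal pieces of norm at most $b$. The other terms already have norm at most $b$. By Proposition \ref{prop:chernoff}, $\bg\succeq(1-\gamma/2)\bi$ outside an event of probability at most $Re^{-3\ell}<(N+T)^{-2}$.

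Take $\ba=\bOmega\bu\bg^{-1}$, so that $\bu^\top\ba=\bi$. Since $\bOmega^2\preceq\bOmega/\pc$, we have $\ba^\top\ba\preceq\bg^{-1}/\pc\preceq\bi/q$. A unit that is not heavy has either weight zero or no missing entries, so only the heavy rows of $\bOmega\bp_\calo^\perp(\bM)$ can be nonzero. Therefore
\[
\|\ba^\top\bp_\calo^\perp(\bM)\|_F\le2\|\bOmega\bp_\calo^\perp(\bM)\|_F\le4\lmax\sqrt{TR/(b\pc)},
\]
which is at most $\eta$. \qed

\subsection{Proof of Lemma \ref{lem:algebra}}\label{pf:algebra}

Assumption \ref{a3} gives $\mu\le q$ and $1-\mu\ge\gamma$. As $\bv_-^\top\bv_-\succeq(1-\mu)\bi$, we can define time weights $\bb=\bv_-(\bv_-^\top\bv_-)^{-1}$. They satisfy $\bv^\top\bb=\bi$ and $\|\bb\|_\op^2\le1/(1-\mu)$, and the rows of $\bb$ after $T_0$ are zero. The columns of $\ba-\bu$ are orthogonal to those of $\bu$, and $(\ba-\bu)^\top(\ba-\bu)=\ba^\top\ba-\bi$. The same holds for $\bb$ and $\bv$. Hence
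\begin{equation}\label{eq:tangents}
\|\ba-\bu\|_\op^2\le\frac{1-q}{q},\qquad\|\bb-\bv\|_\op^2\le\frac{\mu}{1-\mu}\,.
\end{equation}

To prove \eqref{eq:linear}, let $\bh=(\ba-\bu)(\bb-\bv)^\top$. Then $\bh=\bh^\perp$, its rank is at most $R$, and
\[
\|\bh\|_\op^2\le\frac{\mu}{q}\le\frac{1-\gamma}{1-\gamma/2}\le(1-\gamma/4)^2 .
\]
The certificate $\bu\bv^\top-\bh$ has Frobenius norm at most $2\sqrt R$. It agrees with $\ba\bv_+^\top$ in the columns after $T_0$, which contain all missing entries. Thus
\[
\langle\bu\bv^\top,\bM\rangle=\langle\bu\bv^\top-\bh,\bp_\calo(\bM)\rangle+\langle\bh,\bM^\perp\rangle+\langle\bv_+^\top,\ba^\top\bp_\calo^\perp(\bM)\rangle .
\]
Since $\|\bv_+\|_F\le\sqrt{Rq}$, these three terms are bounded by the three terms in \eqref{eq:linear}.

To prove \eqref{eq:full}, let $\bs=\bi-\bu\ba^\top$ and $\bs'=\bi-\bb\bv^\top$. As $\bs\bu=\mathbf 0$ and $\bv^\top\bs'=\mathbf 0$, we have $\bs\bM\bs'=\bs\bM^\perp\bs'$, and so
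\begin{equation}\label{eq:did}
\bM=\bu\ba^\top\bM+\bs\bM\bb\bv^\top+\bs\bM^\perp\bs' .
\end{equation}
The two parts of $\bs=(\bi-\bu\bu^\top)-\bu(\ba-\bu)^\top$ have orthogonal ranges, so \eqref{eq:tangents} gives $\|\bs\|_\op^2\le1/q$. Likewise $\|\bs'\|_\op^2\le1/(1-\mu)\le1/\gamma$. Also $\bM\bb=\bp_\calo(\bM)\bb$. The terms in \eqref{eq:did} therefore have Frobenius norms at most $d(\bM)/\sqrt q+\eta$, $d(\bM)/\sqrt{\gamma q}$ and $n(\bM)/\sqrt{\gamma q}$. \qed

\subsection{Proof of Proposition \ref{prop:threshold}}\label{pf:threshold}

Let $p$ be the realized fraction of controls, so that $p\to\pc$ in probability. Work on the event of Lemma \ref{lem:noise}, and suppose $0<p<\mu$. Let $\bl^\circ$ equal $1$ on $\calo$ and $\sqrt{p(1-\mu)/[(1-p)\mu]}<1$ elsewhere. Take as bases the normalized indicators of (control, treated) units and of (late, early) periods, where late means $t>T_0$. In these bases $\bl^\circ/\sqrt{NT}$ is
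\[
\begin{pmatrix}\sqrt{p\mu}&\sqrt{p(1-\mu)}\\ \sqrt{p(1-\mu)}&\sqrt{(1-p)(1-\mu)}\end{pmatrix}.
\]
Since $p<\mu$, this matrix is positive semidefinite, and its nuclear norm equals its trace. The matrix $\bl^\circ$ is feasible and agrees with $\bl^*$ on $\calo$, so
\[
F(\hat\bl)-F(\bl^*)\le\nu\big(\|\bl^\circ\|_*-\|\bl^*\|_*\big)=-\nu\sqrt{NT}\left(1-\sqrt{p\mu}-\sqrt{(1-p)(1-\mu)}\right).
\]
Inequality \eqref{eq:basic} used only \eqref{eq:subgrad} and Lemma \ref{lem:noise}. With $R=1$ and $\nu\ge s$, it bounds the left side below by $-2\nu\|\hat\bl-\bl^*\|_F$. The result follows because $p\to\pc$. \qed

\subsection{Proof of Proposition \ref{prop:rank}}\label{pf:rank}

The idea is that shrinkage in $R-2$ directions pushes some missing entries against the bound $\lmax$, and it is cheap to offset all of this within the two remaining directions.

\paragraph{Step 1: Construction.} The $R\times R$ matrix $\bq$ with entries $Q_{jk}=(2/R)\cos(\pi(j-k)/R)$ is the orthogonal projection onto the plane spanned by $(\cos(\pi j/R))_j$ and $(\sin(\pi j/R))_j$. Its diagonal entries equal $2/R$, and its other entries are smaller in absolute value. Fix $\beta>1$ so large that $\|\beta\bq-\bi\|_{\max}=2\beta/R-1$. Let $\bj=\kappa(\beta\bq-\bi)$, with $\kappa>0$ chosen below, and let $\lmax=J_{11}+4$. The matrix $\bj$ is invertible, with orthogonal polar factor $2\bq-\bi$.

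Let $N=T$ be a multiple of $5R$, and let $T_0=3N/5$. Split the units evenly into $R$ types. Do the same for the early periods $t\le T_0$ and for the late periods $t>T_0$. Put $L^*_{it}=J_{jk}$ when unit $i$ has type $j$ and period $t$ has type $k$. The row space of $\bl^*$ consists of the functions of the period type, so $\mu=2/5$. Independently across units, let $t_i=T$ with probability $3/5$ and $t_i=T_0$ otherwise.

\paragraph{Step 2: Reduction to fixed size.} Group the units by type and by control or treated status ($a=1,2$). Group the periods by type and by early or late ($b=1,2$). The problem is convex and invariant under permutations within groups. So averaging $\hat\bl$ over each cell gives a minimizer whose error is no larger.

A feasible error matrix that is constant on cells is a quadruple $\bd=(\bd_{ab})$ of $R\times R$ matrices with $\|\bj+\bd_{ab}\|_{\max}\le\lmax$. Let $(w_1,w_2)=(3/5,2/5)$ and $u=(\sqrt{w_1},\sqrt{w_2})^\top$, and let $\tilde\bd$ be the $2R\times2R$ matrix with blocks $\sqrt{w_aw_b}\,\bd_{ab}$. By the law of large numbers, $(R/N)^2F$ converges to
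\[
f(\bd)=\frac12\sum_{(a,b)\ne(2,2)}w_aw_b\|\bd_{ab}\|_F^2+3\,\|uu^\top\otimes\bj+\tilde\bd\|_* ,
\]
and the Frobenius error divided by $\nu$ converges to $\|\tilde\bd\|_F/3$. Both limits hold in probability, uniformly over the bounded feasible set.

\paragraph{Step 3: Comparison.} The polar factor of $uu^\top\otimes\bj$ is $uu^\top\otimes(2\bq-\bi)$. We apply \eqref{eq:subgrad} at $uu^\top\otimes\bj$ and use $\|\bq\|_F=\sqrt2$. For every feasible $\bd$ this gives
\begin{align}
f(\bd)-f(\mathbf 0)&\ge\frac12\sum_{(a,b)\ne(2,2)}w_aw_b\|\bd_{ab}\|_F^2-3\sum_{a,b}w_aw_b\,\tr(\bd_{ab})-6\sqrt2\,\|\tilde\bd\|_F\nonumber\\
&\ge-5.7R-6\sqrt2\,\|\tilde\bd\|_F.\label{eq:ranklower}
\end{align}
The second line uses $\frac12\|\bd_{ab}\|_F^2-3\,\tr(\bd_{ab})\ge-9R/2$ on the three observed blocks, of total weight $21/25$. On the missing block, of weight $4/25$, feasibility gives $\tr(\bd_{22})\le4R$.

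Now take $\bd^\circ_{11}=2\bi$, $\bd^\circ_{12}=\bd^\circ_{21}=4\bi$ and $\bd^\circ_{22}=6\bi-R\bq$. All entries lie in $[-4,4]$, so $\bd^\circ$ is feasible. The one-sided derivative of the nuclear norm at $\bu\bSigma\bv^\top$ in direction $\bM$ is $\langle\bu\bv^\top,\bM\rangle+\|\bM^\perp\|_*$ \citep{watson}. Hence, as $\kappa\to\infty$, $f(\bd^\circ)-f(\mathbf 0)$ tends to
\begin{align*}
&\frac{114R}{25}+3\Big\langle2\bq-\bi,\sum_{a,b}w_aw_b\bd^\circ_{ab}\Big\rangle+3w_1w_2\|\bd^\circ_{11}-\bd^\circ_{12}-\bd^\circ_{21}+\bd^\circ_{22}\|_*\\
&\qquad=\frac{114R+3(360-98R)+36R}{25}=43.2-5.76R .
\end{align*}
Fix $\kappa$ so that $f(\bd^\circ)-f(\mathbf 0)\le44-5.76R$. By Step 2, with probability tending to one the error $\bd$ of the averaged minimizer satisfies $f(\bd)-f(\mathbf 0)\le45-5.76R$. Then \eqref{eq:ranklower} gives $6\sqrt2\,\|\tilde\bd\|_F\ge0.06R-45\ge0.03R$. So $\|\tilde\bd\|_F/3>0.0011R$, and the proposition follows from Step 2. \qed

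\end{document}
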